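\documentclass[12pt]{article}

\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[round]{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{defn}{Definition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\Hn}{\mathcal{H}_0}
\newcommand{\FDP}{\mathrm{FDP}}
\newcommand{\FDR}{\mathrm{FDR}}
\newcommand{\Sidak}{\v{S}id\'ak}

\title{\large\textbf{False Discovery Control for the Benjamini--Liu Procedure\\ under Positive Regression Dependence}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Step-down procedures examine ordered p-values one at a time and stop at the first that exceeds its critical value. The procedure of Benjamini and Liu (1999) is a classical method of this kind for controlling the false discovery rate (FDR). Its validity is known under independence and under multivariate total positivity. To our knowledge, it has remained open under positive regression dependence on a subset (PRDS), the standard assumption for the Benjamini--Hochberg procedure. We prove that its worst-case FDR under PRDS equals the nominal level $q$, for every $q$ and every number $m$ of hypotheses. The main tool is a new form of \Sidak's inequality in which the threshold may depend on the data. We also settle the case of two-sided Gaussian tests with arbitrary correlations. There, the procedure fails to control the FDR exactly when $q<1-1/m$, but its FDR never exceeds $9q/4$.
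\end{abstract}

\noindent{\small\textbf{Keywords:} false discovery rate, multiple testing, positive dependence, \Sidak's inequality, step-down procedures}

\section{Introduction}

Dependent test statistics arise throughout the natural, medical and social sciences. Treatments are compared with a shared control, several endpoints are measured on the same patients, and candidate outliers are scored against one calibration sample. An analyst will often know that the dependence is positive while knowing little else about it. The condition that usually formalizes this knowledge is \emph{positive regression dependence on a subset} (PRDS). Under PRDS, the step-up procedure of \citet{BH1995} controls the false discovery rate (FDR) without any correction \citep{BY2001}.

\citet{BL1999a} introduced a step-down alternative, which can be more powerful when the hypotheses are few and most of them are false. For $m$ hypotheses and a level $q\in(0,1)$, it compares the ordered p-values with the critical values
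\begin{equation}
\delta_j:=1-\left[1-\min\left\{1,\frac{mq}{m-j+1}\right\}\right]^{1/(m-j+1)},\qquad j=1,\dots,m.
\label{eqn:BL}
\end{equation}
We call this the \emph{BL procedure}. Benjamini and Liu proved FDR control for independent statistics, and \citet{Sarkar2002} extended the guarantee to statistics that are multivariate totally positive of order two (MTP$_2$). Total positivity is much stronger than PRDS, and already fails for some trivariate Gaussian vectors with nonnegative correlations. These results therefore leave open whether the BL procedure is valid under the same assumption as the Benjamini--Hochberg procedure.

In this paper, we show that it is (Theorem~\ref{thm:main}). The difficulty is that \eqref{eqn:BL} is calibrated to the exact distribution of a minimum of independent p-values, whereas the usual arguments under PRDS treat one null hypothesis at a time and then add. We bridge the two with an identity that writes the normalized indicator of a union as a sum of single-hypothesis terms with monotone weights. This yields a version of \Sidak's inequality that holds at data-dependent thresholds (Theorem~\ref{thm:sidak}).

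We also study how far the guarantee extends. For two-sided Gaussian tests with arbitrary correlations, we determine all pairs $(m,q)$ for which the BL procedure is valid, and we bound its FDR by a constant multiple of $q$ (Theorem~\ref{thm:gaussian}). Finally, we show that PRDS cannot be replaced by positive association (Proposition~\ref{prop:association}).

\subsection{Related work}

Our results concern both step-down testing and probability inequalities for dependent p-values, and we discuss each in turn.

\noindent\textbf{Step-down control of the FDR.}
The closest earlier result is that of \citet{Sarkar2002}, which assumes MTP$_2$ statistics together with an exchangeability condition under the null. A second line of work studies the smaller critical values $\min\{1,mq/(m-j+1)^2\}$, in which the \Sidak{} correction in \eqref{eqn:BL} is replaced by a Bonferroni correction \citep{BL1999b,RS2006}. \citet{BR2008} showed that this modified procedure is valid under PRDS. Their argument does not cover \eqref{eqn:BL}, and the ratio between the two sets of critical values is unbounded; see Section~\ref{sec:comparison}. Bounds for step-down procedures under arbitrary dependence were obtained by \citet{GR2008}.

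Like the earlier analyses of the BL procedure, ours begins by bounding the false discovery proportion in terms of the first true null that the procedure meets. A similar device underlies FDR control in fixed-sequence testing \citep{Lynch2017}. Our contribution lies in bounding the expectation of the resulting quantity.

\noindent\textbf{Inequalities under positive dependence.}
At a fixed threshold, product lower bounds on the probability that no test is significant are classical \citep{Lehmann1966,Sidak1967}. At a data-dependent threshold, the basic tool is the superuniformity lemma for a single p-value. It originates in \citet{BY2001} and was developed by \citet{BR2008}, \citet{FDR2009} and \citet{Ramdas2019}. Theorem~\ref{thm:sidak} combines these two kinds of inequality. The standard telescoping proof of the superuniformity lemma is one of its ingredients.

\section{Background}
\label{sec:background}

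\subsection{Multiple testing preliminaries}

Let $p=(p_1,\dots,p_m)\in[0,1]^m$ be a vector of p-values with order statistics $p_{(1)}\le\dots\le p_{(m)}$.

\noindent\emph{Null p-values.} The set $\Hn\subseteq\{1,\dots,m\}$ indexes the true null hypotheses. We write $m_0=|\Hn|$ and $m_1=m-m_0$. Throughout, $\Pp(p_i\le t)\le t$ for all $i\in\Hn$ and $t\in[0,1]$. When $m_0\ge1$, we let $U:=\min_{i\in\Hn}p_i$.

\noindent\emph{Step-down procedure.} Given critical values $0<c_1\le\dots\le c_m\le1$, let $R$ be the largest $r\in\{0,\dots,m\}$ such that $p_{(j)}\le c_j$ for all $j\le r$. The procedure rejects the hypotheses with the $R$ smallest p-values. If $R\ge1$, the rejected set is exactly $\{i:p_i\le c_R\}$, because $p_{(R+1)}>c_{R+1}\ge c_R$ whenever $R<m$. The values \eqref{eqn:BL} are positive and nondecreasing in $j$, since the bracket lies in $[0,1)$ and is nonincreasing while the exponent increases.

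\noindent\emph{Error rates.} If $V$ true nulls are rejected, the false discovery proportion is $\FDP:=V/\max\{R,1\}$, and $\FDR:=\E[\FDP]$.

\noindent\emph{\Sidak{} function.} For $n\ge1$, let $F_n(a):=1-(1-a)^n$. This is the distribution function of the minimum of $n$ independent uniform variables.

\subsection{Dependence preliminaries}

\noindent\emph{Monotonicity.} We give $[0,1]^m$ the coordinatewise partial order, and call functions nondecreasing or nonincreasing with respect to this order. A set is \emph{increasing} if its indicator is nondecreasing. All sets and functions are assumed measurable.

\noindent\emph{Association.} The vector $p$ is \emph{associated} if $\mathrm{Cov}(f(p),g(p))\ge0$ for all bounded nondecreasing $f$ and $g$. Nondecreasing functions of independent random variables are associated \citep{EPW1967}.

\noindent\emph{PRDS.} Our main assumption is the following.

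\begin{assumption}
For each $i\in\Hn$ and each increasing set $D$, the function $t\mapsto\Pp(p\in D\mid p_i\le t)$ is nondecreasing on $\{t\in[0,1]:\Pp(p_i\le t)>0\}$.
\label{ass:prds}
\end{assumption}

The original definition of \citet{BY2001} conditions on $\{p_i=t\}$, and it implies Assumption~\ref{ass:prds}. The assumption therefore holds for one-sided Gaussian tests in which each null statistic is nonnegatively correlated with every other statistic \citep{BY2001}. It also holds for conformal p-values in outlier detection \citep{Bates2023}.

\section{A \Sidak{} inequality at data-dependent thresholds}
\label{sec:sidak}

The threshold that the smallest null p-value must pass in a step-down procedure depends on the other p-values: the smaller they are, the more generous it becomes. We now develop an inequality for thresholds of this type. The proofs are in Appendix~\ref{app:sidak}.

\begin{defn}[Monotone threshold]
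A monotone threshold is a random variable $A=A(p)$, where $A:[0,1]^m\to(0,1]$ is nonincreasing and takes finitely many values.
\end{defn}

\subsection{Handling one null hypothesis}

The superuniformity lemma states that $\E\big[\I[p_i\le A]/A\big]\le1$ for each $i\in\Hn$. We need a weighted version, which has essentially the same proof.

\begin{lemma}
Suppose Assumption~\ref{ass:prds} holds. Let $A$ be a monotone threshold, and let $\Psi:[0,1]^m\to[0,1]$ be nondecreasing. Then, for every $i\in\Hn$,
\[
\E\left[\left(1-\frac{\I[p_i\le A]}{A}\right)\Psi(p)\right]\ge0.
\]
\label{lemma:weighted}
\end{lemma}

\subsection{Combining the null hypotheses}

We would like to write $1-\I[U\le A]/F_{m_0}(A)$ as an average of terms to which Lemma~\ref{lemma:weighted} applies. For $n\ge1$, $a\in(0,1]$ and $r\in\{0,\dots,n-1\}$, define the weights
\begin{equation}
\psi_n(a,r):=\frac{\sum_{\ell=0}^{n-1}(1-a)^\ell\,\binom{\ell}{r}\big/\binom{n-1}{r}}{\sum_{\ell=0}^{n-1}(1-a)^\ell},
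\label{eqn:psi}
\end{equation}
with the conventions $0^0=1$ and $\binom{\ell}{r}=0$ for $r>\ell$.

\begin{proposition}
The weights \eqref{eqn:psi} have the following properties.
\begin{itemize}
\item[(i)] For all $a\in(0,1]$ and $\xi_1,\dots,\xi_n\in\{0,1\}$,
\begin{equation}
1-\frac{\max_i\xi_i}{F_n(a)}=\frac1n\sum_{i=1}^n\left(1-\frac{\xi_i}{a}\right)\psi_n\Big(a,\sum_{j\ne i}\xi_j\Big).
\label{eqn:identity}
\end{equation}
\item[(ii)] The function $\psi_n$ takes values in $[0,1]$ and is nonincreasing in each argument.
\end{itemize}
\label{prop:identity}
\end{proposition}

Identity \eqref{eqn:identity} comes from telescoping a product along an ordering of the hypotheses and then averaging over all orderings. The averaging is essential. For a fixed ordering, the last hypothesis receives a weight proportional to $a/F_n(a)$. For $n\ge2$ this weight \emph{increases} with $a$, so Lemma~\ref{lemma:weighted} does not apply to it. After averaging, every weight is monotone in the required direction, and we obtain the following result.

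\begin{theorem}
Suppose Assumption~\ref{ass:prds} holds and $m_0\ge1$. Every monotone threshold $A$ satisfies
\[
\E\left[\frac{\I\left[\min_{i\in\Hn}p_i\le A\right]}{1-(1-A)^{m_0}}\right]\le1.
\]
\label{thm:sidak}
\end{theorem}

\begin{remark}
For $m_0=1$, Theorem~\ref{thm:sidak} is the superuniformity lemma. For a constant threshold, it is the \Sidak{} inequality
\begin{equation}
\Pp(U\le a)\le F_{m_0}(a),\qquad 0<a\le1,
\label{eqn:fixed_sidak}
\end{equation}
which is an equality for independent uniform null p-values.
\end{remark}

\section{Step-down testing with false discovery control}
\label{sec:fdr}

We now apply Theorem~\ref{thm:sidak} to step-down procedures. We bound the false discovery proportion in Section~\ref{sec:fdp}, specialize to the BL critical values in Section~\ref{sec:bl}, and compare with earlier guarantees in Section~\ref{sec:comparison}. The proofs are in Appendix~\ref{app:fdr}. Since $\FDR=0$ when $m_0=0$, we take $m_0\ge1$.

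\subsection{Bounding the false discovery proportion}
\label{sec:fdp}

Let $p'_{(1)}\le\dots\le p'_{(m_1)}$ be the ordered non-null p-values, and define
\[
S:=\max\left\{s\in\{0,\dots,m_1\}:p'_{(j)}\le c_j\text{ for all }j\le s\right\}.
\]
Thus $S$ is the number of steps that the procedure can take using the false hypotheses alone. The next bound is standard in the analysis of procedures of this type \citep[see][]{BL1999a,RS2006,BR2008}. We include its proof for completeness.

\begin{lemma}
Every step-down procedure satisfies
\[
\FDP\le\frac{m_0}{m_0+S}\,\I[U\le c_{S+1}].
\]
\label{lemma:fdp}
\end{lemma}

The variable $c_{S+1}$ is a monotone threshold. Lemma~\ref{lemma:fdp} and Theorem~\ref{thm:sidak} therefore give a bound for arbitrary critical values.

\begin{proposition}
Under Assumption~\ref{ass:prds}, every step-down procedure satisfies
\[
\FDR\le\max_{0\le s\le m_1}\frac{m_0}{m_0+s}\,F_{m_0}(c_{s+1}).
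\]
\label{prop:general}
\end{proposition}

\subsection{Controlling the FDR with the BL critical values}
\label{sec:bl}

For the critical values \eqref{eqn:BL}, each term in this maximum is at most $q$, whatever the unknown value of $m_0$. This gives our main result.

\begin{theorem}
Let $m\ge1$ and $q\in(0,1)$.
\begin{itemize}
\item[(i)] Under Assumption~\ref{ass:prds}, the BL procedure satisfies $\FDR\le q$.
\item[(ii)] Equality holds when $m_0=\lfloor mq\rfloor+1$, the null p-values are independent and uniform, and the remaining p-values are zero.
\end{itemize}
Hence the worst-case FDR of the BL procedure under PRDS is exactly $q$.
\label{thm:main}
\end{theorem}

The theorem requires neither a joint density nor exchangeability, and it allows discrete and conservative null p-values.

\subsection{Relation to existing guarantees}
\label{sec:comparison}

A nonsingular Gaussian vector is MTP$_2$ exactly when the off-diagonal entries of its inverse covariance matrix are nonpositive \citep{KR1983}. Consider three standardized statistics with correlations $\rho_{12}=\rho_{23}=1/2$ and $\rho_{13}=0$, as arise from sums over overlapping windows. The $(1,3)$ entry of the inverse covariance matrix is $1/2$, so the result of \citet{Sarkar2002} does not apply. Theorem~\ref{thm:main} covers one-sided tests for this and every other nonnegative correlation matrix.

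The usual argument under PRDS bounds $\I[U\le A]$ by $\sum_{i\in\Hn}\I[p_i\le A]$. This replaces $F_{m_0}(a)$ by $m_0a$ in Proposition~\ref{prop:general}, and validates the critical values $\min\{1,mq/k^2\}$, where $k=m-j+1$. The resulting loss can be large, because the levels $mq/k$ used in the later steps are not small. For $m=100$, $q=0.05$ and $k=6$, the BL critical value is $1-6^{-1/6}\approx0.258$, compared with $5/36\approx0.139$. As $mq$ increases to an integer $k$, the ratio of the two critical values at that step tends to $k$.

\section{Quantifying the error beyond positive regression dependence}
\label{sec:beyond}

Two-sided tests of correlated Gaussian statistics need not satisfy PRDS. By the \emph{two-sided Gaussian model} we mean that $X\sim N_m(\mu,\Sigma)$ for a correlation matrix $\Sigma$, that $\Hn=\{i:\mu_i=0\}$, and that $p_i=2\{1-\Phi(|X_i|)\}$, where $\Phi$ is the standard normal distribution function. The Benjamini--Hochberg procedure was recently shown to fail in this model; see \citet{Zhang2026} for a discussion of the counterexamples of Dobriban and Lei.

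One might expect the BL procedure to fare better. \citet{Sidak1967} proved that every centered Gaussian vector $Y$ satisfies $\Pp(|Y_i|\le y_i\text{ for all }i)\ge\prod_i\Pp(|Y_i|\le y_i)$, so \eqref{eqn:fixed_sidak} holds for every $\Sigma$. This fixed-threshold inequality does control the FDR up to a constant. The proofs for this section are in Appendix~\ref{app:beyond}.

\begin{proposition}
Suppose that $m_0\ge1$ and that the null p-values satisfy \eqref{eqn:fixed_sidak}. Their dependence on the non-null p-values may be arbitrary. With $\pi_0=m_0/m$, the BL procedure satisfies
\[
\FDR\le q\left\{1+\frac{1-\pi_0^2+2\pi_0\log(1/\pi_0)}{(1+\pi_0)^2}\right\}\le\frac{9q}{4}.
\]
\label{prop:constant}
\end{proposition}

Exact control, however, fails at every level of practical interest as soon as $m\ge2$.

\begin{theorem}
Let $\FDR^\star(m,q)$ be the supremum of the FDR of the BL procedure over all $\mu$ and $\Sigma$ in the two-sided Gaussian model.
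\begin{itemize}
\item[(i)] If $q\ge1-1/m$, then $\FDR^\star(m,q)=q$.
\item[(ii)] If $q<1-1/m$, then $q<\FDR^\star(m,q)\le9q/4$. Moreover, the FDR exceeds $q$ for some $\mu$ and some positive definite $\Sigma$ whose entries are all positive.
\end{itemize}
\label{thm:gaussian}
\end{theorem}

For $m=2$ and $q=0.05$, the construction in the proof gives an FDR of about $0.051$. A larger violation is possible under association, another standard notion of positive dependence.

\begin{proposition}
Let $m=2$ and $q<1/2$. There are associated p-values for which the BL procedure has
\[
\FDR=q+\tfrac12(1-2q)\left(1-\sqrt{1-q}\right)>q.
\]
\label{prop:association}
\end{proposition}

At $q=0.05$ this value is about $0.061$, and its ratio to $q$ tends to $5/4$ as $q\to0$.

\section{Discussion}

The BL procedure can be used without modification under the assumption that justifies the Benjamini--Hochberg procedure. The reason is that, under PRDS, the \Sidak{} correction remains valid when its threshold is chosen as a monotone function of the data. Section~\ref{sec:beyond} shows that validity at fixed thresholds alone is not enough for exact control.

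Two questions remain. First, we have not determined $\FDR^\star(m,q)$ when $q<1-1/m$, and we do not expect the constant $9/4$ to be sharp. Second, when the joint null distribution is known and exchangeable, the \Sidak{} function can be replaced by the exact distribution function of the minimum. It would be useful to know whether the resulting procedure is valid under PRDS. Our identity \eqref{eqn:identity} relies on the product form of $F_n$ and does not answer this question.

\newpage
\appendix
\section*{Appendix}

\section{Proofs for data-dependent thresholds}
\label{app:sidak}

\subsection{Proof of Lemma~\ref{lemma:weighted}}

\begin{proof}
Let $f:[0,1]^m\to[0,1]$ be nondecreasing. Then $f=\int_0^1\I[f>u]\,du$, and each set $\{f>u\}$ is increasing. Assumption~\ref{ass:prds} thus implies that
\begin{equation}
t\mapsto\E[f(p)\mid p_i\le t]\ \text{ is nondecreasing wherever it is defined.}
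\label{eqn:monotone}
\end{equation}

Let $a_1<\dots<a_K$ be the values of $A$. If $\Pp(p_i\le a_K)=0$, the claim reduces to $\E[\Psi(p)]\ge0$. Otherwise, let $k_0$ be the least index with $\Pp(p_i\le a_{k_0})>0$. For $k\ge k_0$, write $\E_k$ for expectation conditional on $\{p_i\le a_k\}$. Define $G_0:=0$ and $G_k:=\Psi(p)\,\I[A\le a_k]$ for $1\le k\le K$. Each $G_k$ is a product of nonnegative nondecreasing functions of $p$, so it is nondecreasing. Also, $G_K=\Psi(p)$.

Splitting on the value of $A$ and using $\Pp(p_i\le a_k)\le a_k$, we obtain
\begin{align*}
\E\left[\frac{\I[p_i\le A]}{A}\Psi(p)\right]
&=\sum_{k=k_0}^K\frac{\Pp(p_i\le a_k)}{a_k}\,\E_k[G_k-G_{k-1}]\\
&\le\sum_{k=k_0}^K\E_k[G_k-G_{k-1}]\\
&=\E_K[G_K]-\E_{k_0}[G_{k_0-1}]+\sum_{k=k_0}^{K-1}\big(\E_k[G_k]-\E_{k+1}[G_k]\big).
\end{align*}
Every term of the last sum is nonpositive by \eqref{eqn:monotone}, and $G_{k_0-1}\ge0$. The right-hand side is therefore at most $\E_K[\Psi(p)]$. Applying \eqref{eqn:monotone} once more gives $\E_K[\Psi(p)]\le\E[\Psi(p)\mid p_i\le1]=\E[\Psi(p)]$.
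\end{proof}

\subsection{Proof of Proposition~\ref{prop:identity}}

\begin{proof}
Put $b=1-a$, so that $F_n(a)=1-b^n=a\sum_{\ell=0}^{n-1}b^\ell$.

\textbf{Part (i).} Let $\sigma$ be a permutation of $\{1,\dots,n\}$. Starting from $b^n$, replace the factors $b$ one at a time by $1-\xi_{\sigma(1)},\dots,1-\xi_{\sigma(n)}$. Since $(1-\xi_i)-b=a-\xi_i$, this gives the telescoping sum
\begin{equation}
F_n(a)-\max_i\xi_i=\prod_{i=1}^n(1-\xi_i)-b^n
=\sum_{t=1}^n(a-\xi_{\sigma(t)})\,b^{n-t}\prod_{u<t}(1-\xi_{\sigma(u)}).
\label{eqn:telescope}
\end{equation}

Now let $\sigma$ be uniformly random. Fix $i$ and put $r_i=\sum_{j\ne i}\xi_j$. The number $\ell$ of indices placed after $i$ is uniform on $\{0,\dots,n-1\}$. Given $\ell$, the product in the term belonging to $i$ equals one exactly when all $r_i$ other indices with $\xi_j=1$ are placed after $i$. This has probability $\binom{\ell}{r_i}/\binom{n-1}{r_i}$. Averaging \eqref{eqn:telescope} over $\sigma$ yields
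\[
F_n(a)-\max_i\xi_i=\frac1n\sum_{i=1}^n(a-\xi_i)\sum_{\ell=0}^{n-1}b^\ell\,\frac{\binom{\ell}{r_i}}{\binom{n-1}{r_i}}.
\]
Dividing by $F_n(a)=a\sum_{\ell}b^\ell$ gives \eqref{eqn:identity}.

\textbf{Part (ii).} For $0\le\ell,r\le n-1$, let
\[
h_r(\ell):=\frac{\binom{\ell}{r}}{\binom{n-1}{r}}=\prod_{u=0}^{r-1}\frac{\max\{\ell-u,0\}}{n-1-u}.
\]
Each factor lies in $[0,1]$ and is nondecreasing in $\ell$. Hence $h_r(\ell)$ lies in $[0,1]$, is nonincreasing in $r$, and is nondecreasing in $\ell$.

By \eqref{eqn:psi}, $\psi_n(a,r)=\E[h_r(L_b)]$, where $L_b$ takes the value $\ell\in\{0,\dots,n-1\}$ with probability proportional to $b^\ell$. This shows that $\psi_n\in[0,1]$ and that $\psi_n$ is nonincreasing in $r$. For $b>0$, differentiation gives
\[
b\,\frac{d}{db}\,\E[h_r(L_b)]=\mathrm{Cov}\big(L_b,h_r(L_b)\big)\ge0,
\]
because $h_r$ is nondecreasing. By continuity at $b=0$, the function $b\mapsto\E[h_r(L_b)]$ is nondecreasing on $[0,1)$. Thus $\psi_n$ is nonincreasing in $a$.
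\end{proof}

\subsection{Proof of Theorem~\ref{thm:sidak}}

\begin{proof}
For $i\in\Hn$, define
\[
\xi_i(p):=\I[p_i\le A(p)],\qquad
\Psi_i(p):=\psi_{m_0}\Big(A(p),\sum_{j\in\Hn\setminus\{i\}}\xi_j(p)\Big).
\]
Since $A(p)-p_j$ is nonincreasing in $p$, so is each $\xi_j$. Both arguments of $\psi_{m_0}$ are therefore nonincreasing in $p$. By Proposition~\ref{prop:identity}(ii), $\Psi_i$ is nondecreasing with values in $[0,1]$.

Apply \eqref{eqn:identity} pointwise with $n=m_0$ and $a=A(p)$, and take expectations:
\[
1-\E\left[\frac{\I[U\le A]}{F_{m_0}(A)}\right]
=\frac1{m_0}\sum_{i\in\Hn}\E\left[\left(1-\frac{\I[p_i\le A]}{A}\right)\Psi_i(p)\right].
\]
Each summand is nonnegative by Lemma~\ref{lemma:weighted}.
\end{proof}

\section{Proofs of false discovery control}
\label{app:fdr}

\subsection{Proof of Lemma~\ref{lemma:fdp}}

\begin{proof}
Since $S\le m_1<m$, the value $c_{S+1}$ is defined. There is nothing to prove if $V=0$, so suppose $V\ge1$.

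Sort the p-values, breaking ties arbitrarily, and let $r\le R$ be the position of the first true null. The first $r-1$ positions hold the $r-1$ smallest non-null p-values, and each is at most its critical value. Hence $S\ge r-1$, and $U=p_{(r)}\le c_r\le c_{S+1}$. The indicator in the bound therefore equals one.

Next, $p_{(j)}\le p'_{(j)}\le c_j$ for all $j\le S$, so $R\ge S$. The $S$ smallest non-null p-values are then at most $c_R$, and all of them are rejected. Thus $R\ge V+S$, and
\[
\FDP\le\frac{V}{V+S}\le\frac{m_0}{m_0+S}.\qedhere
\]
\end{proof}

\subsection{Proof of Proposition~\ref{prop:general}}

\begin{proof}
Order statistics are nondecreasing in $p$, so $S$ is nonincreasing in $p$. Hence $A=c_{S+1}$ is a monotone threshold. Let $M$ be the maximum in the statement. By Lemma~\ref{lemma:fdp},
\[
\FDP\le\frac{m_0F_{m_0}(c_{S+1})}{m_0+S}\cdot\frac{\I[U\le A]}{F_{m_0}(A)}\le M\,\frac{\I[U\le A]}{F_{m_0}(A)}.
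\]
Taking expectations and applying Theorem~\ref{thm:sidak} gives $\FDR\le M$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}
\textbf{Part (i).} We may assume $m_0\ge1$. Let $0\le s\le m_1$. Since $m_0\le m-s$, definition \eqref{eqn:BL} gives
\begin{equation}
F_{m_0}(\delta_{s+1})\le F_{m-s}(\delta_{s+1})=\min\left\{1,\frac{mq}{m-s}\right\}\le\frac{mq}{m-s}.
\label{eqn:level}
\end{equation}
Moreover, $(m_0+s)(m-s)=m_0m+s(m_1-s)\ge m_0m$. Therefore
\[
\frac{m_0}{m_0+s}\,F_{m_0}(\delta_{s+1})\le\frac{m_0mq}{(m_0+s)(m-s)}\le q,
\]
and the claim follows from Proposition~\ref{prop:general}.

\textbf{Part (ii).} Let $m_0=\lfloor mq\rfloor+1$, which is at most $m$ because $q<1$. From $m_0-1\le mq<m_0$ we obtain
\begin{equation}
F_{m_0}(\delta_{m_1+1})=\frac{mq}{m_0}<1,\qquad\delta_j=1\ \text{ for all }j>m_1+1.
\label{eqn:tight}
\end{equation}
The p-values in the statement are independent, so Assumption~\ref{ass:prds} holds. The procedure first rejects the $m_1$ false hypotheses. It then rejects all true nulls if $U\le\delta_{m_1+1}$, and none otherwise. Hence $\FDR=(m_0/m)F_{m_0}(\delta_{m_1+1})=q$.
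\end{proof}

\section{Proofs for other dependence structures}
\label{app:beyond}

\subsection{Proof of Proposition~\ref{prop:constant}}

\begin{proof}
For real $u\in[0,m_1]$, let $w(u)=m_0/(m_0+u)$ and $g(u)=mq/(m-u)$. The events $E_s=\{U\le\delta_{s+1}\}$ increase with $s$, and $w$ decreases. Lemma~\ref{lemma:fdp} thus gives
\[
\FDP\le\max_{0\le s\le m_1}w(s)\,\I[E_s]
=w(m_1)\,\I[E_{m_1}]+\sum_{s=0}^{m_1-1}\{w(s)-w(s+1)\}\,\I[E_s].
\]
All coefficients on the right are nonnegative, and $\Pp(E_s)\le g(s)$ by \eqref{eqn:fixed_sidak} and \eqref{eqn:level}. Taking expectations and summing by parts, we obtain
\[
\FDR\le w(0)g(0)+\sum_{s=1}^{m_1}w(s)\{g(s)-g(s-1)\}\le q+\int_0^{m_1}w(u)g'(u)\,du.
\]

Substitute $y=1-u/m$ and write $\kappa=1+\pi_0$. The integral equals
\begin{align*}
q\pi_0\int_{\pi_0}^1\frac{dy}{y^2(\kappa-y)}
&=q\pi_0\int_{\pi_0}^1\left\{\frac1{\kappa y^2}+\frac1{\kappa^2y}+\frac1{\kappa^2(\kappa-y)}\right\}dy\\
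&=q\,\frac{1-\pi_0^2+2\pi_0\log(1/\pi_0)}{(1+\pi_0)^2},
\end{align*}
which proves the first inequality. For the second, apply $\log z\le z-1$ at $z=1/(8\pi_0)$:
\[
2\pi_0\log(1/\pi_0)\le\frac14+2(\log8-1)\pi_0\le\frac14+\frac52\pi_0.
\]
The numerator above is thus at most $\frac54+\frac52\pi_0\le\frac54(1+\pi_0)^2$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:gaussian}}

\begin{proof}
By \Sidak's theorem, \eqref{eqn:fixed_sidak} holds throughout the model.

\textbf{Part (i).} Here $\delta_j=1$ for all $j\ge2$, so the procedure rejects either all hypotheses or none. If $m_0<m$, then $\FDP\le1-1/m\le q$. If $m_0=m$, then $\FDR=\Pp(U\le\delta_1)\le F_m(\delta_1)=q$, with equality under independence.

\textbf{Part (ii).} The upper bound is Proposition~\ref{prop:constant}. For the lower bound, let $m_0=\lfloor mq\rfloor+1$. Then \eqref{eqn:tight} holds, and $m_1\ge1$ because $mq<m-1$. Put
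\[
\delta_\star=\delta_{m_1+1},\qquad x=\Phi^{-1}(1-\delta_1/2),\qquad z=\Phi^{-1}(1-\delta_\star/2),
\]
so that $0<z\le x$. Let $X_1,\dots,X_{m_0}$ be independent standard normal variables, and let $X_j=X_1-2x$ for all $j>m_0$. The true nulls are the first $m_0$ hypotheses. We claim that
\begin{equation}
\FDP\ge\frac{m_0}{m}\,\I[U\le\delta_\star].
\label{eqn:lower}
\end{equation}
Suppose that $U\le\delta_\star$. We distinguish two cases.

\textbf{(Case 1) $X_1\le x$:} All $m_1$ non-null p-values are at most $\delta_1$. Hence $p_{(m_1)}\le\delta_1$ and $p_{(m_1+1)}\le\delta_\star$. By \eqref{eqn:tight}, every hypothesis is rejected, and $\FDP=m_0/m$.

\textbf{(Case 2) $X_1>x$:} Now $p_1<\delta_1$, so the first hypothesis is rejected. The non-null p-values coincide, so either all or none of them are rejected. If all are, then $R\ge m_1+1$, which forces $R=m$ by \eqref{eqn:tight}, and $\FDP=m_0/m$. If none are, then $\FDP=1$.

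This proves \eqref{eqn:lower}. By \eqref{eqn:tight}, its right-hand side has expectation $q$. Now consider the event
\[
E=\{|X_1-2x|<z\}\cap\{|X_i|<z\text{ for }2\le i\le m_0\}.
\]
On $E$ we have $X_1>2x-z\ge x$, so $p_1<\delta_1$, while every other p-value exceeds $\delta_\star\ge\delta_2$. Only the first hypothesis is rejected, and $\FDP=1$. Consequently,
\[
\FDR\ge q+\frac{m_1}{m}\,\Pp(E)
=q+\frac{m_1}{m}\{\Phi(2x+z)-\Phi(2x-z)\}(1-\delta_\star)^{m_0-1}>q.
\]

It remains to make the correlation matrix positive definite with positive entries. Let $\mu=\E[X]$, and let $Z_0,\dots,Z_m$ be independent standard normal variables, independent of $X$. For $0<\varepsilon<1/2$, define
\[
X_i^{(\varepsilon)}=\mu_i+\sqrt{1-2\varepsilon}\,(X_i-\mu_i)+\sqrt{\varepsilon}\,(Z_0+Z_i).
\]
This vector has mean $\mu$, unit variances, and a positive definite correlation matrix with positive entries. It converges to $X$ almost surely as $\varepsilon\to0$. The rejected set depends only on the comparisons between the p-values and the critical values, and almost surely no p-value of $X$ equals a critical value. Thus the FDP converges almost surely. By bounded convergence, the FDR exceeds $q$ for all sufficiently small $\varepsilon$.
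\end{proof}

\subsection{Proof of Proposition~\ref{prop:association}}

\begin{proof}
Here $\delta_1=1-\sqrt{1-q}$ and $\delta_2=2q<1$. Let $\Hn=\{1\}$, let $p_1$ be uniform, and let $p_2\in\{0,1\}$ satisfy
\[
\Pp(p_2=1\mid p_1=u)=
\begin{cases}
1-\delta_2,&u\le\delta_1,\\
0,&\delta_1<u\le\delta_2,\\
1,&u>\delta_2.
\end{cases}
\]

We first check association. For $0<t\le\delta_2$, we have $\Pp(p_2=1\mid p_1\le t)\le1-\delta_2\le\Pp(p_2=1)$. On $[\delta_2,1]$, this conditional probability is nondecreasing in $t$ and equals $\Pp(p_2=1)$ at $t=1$. It is therefore at most $\Pp(p_2=1)$ for every $t$. Equivalently, the law of $p_1$ given $p_2=1$ stochastically dominates its law given $p_2=0$.

Let $Q_0\le Q_1$ be the two conditional quantile functions, and let $W$ be uniform and independent of $p_2$. The pair $(Q_{p_2}(W),p_2)$ has the law of $(p_1,p_2)$, and it is a nondecreasing function of the independent variables $W$ and $p_2$. Hence $(p_1,p_2)$ is associated.

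We now compute the FDR. The true null is rejected exactly when $p_1\le\delta_2$. In that case $\FDP=1/2$ if $p_2=0$, and $\FDP=1$ if $p_2=1$. Therefore
\[
\FDR=\frac{\delta_2}{2}+\frac12\,\Pp(p_1\le\delta_2,\ p_2=1)=q+\frac12(1-2q)\,\delta_1.\qedhere
\]
\end{proof}

\end{document}
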